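\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\et}{{\text{\rm et}}}
\newcommand{\alg}{{\text{\rm alg}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
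\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Simplices on schemes]{Simplices on schemes and\\ the \'etale homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the profinite \'etale homotopy type can be obtained by mapping simplices into a scheme. Over an algebraically closed field there is a single system of simplex schemes whose morphisms to any proper scheme form a Kan complex that computes all \'etale homotopy groups. We also prove that, under a cohomological finiteness condition, inverting the \'etale equivalences between schemes gives exactly the homotopy theory of profinite spaces. The proofs use Cohen--Macaulay cubes of affine schemes, glued by means of toric simplices.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

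The homotopy type of a topological space $X$ can be read off from the continuous maps $\Delta^n\to X$. They form the singular complex, a Kan complex with the same homotopy groups as $X$. In degree one this is the description of the fundamental group by loops and homotopies. For schemes the route has been different. Grothendieck's fundamental group \cite{SGA1} is built from coverings, and the \'etale homotopy type of Artin and Mazur \cite{AM} from hypercoverings.

R\"ulling and Schr\"oer \cite{RS} proposed a return to loops. Building on the universal coverings of Vakil and Wickelgren \cite{VW}, they replaced $[0,1]$ by simply connected affine schemes of dimension one with two marked points. For a connected separated scheme of finite type over a field, they proved that the monodromies of the resulting loops are dense in the fundamental group, and that they exhaust it in the proper case. Two things are still missing from this picture. Loops are declared homotopic when their monodromies agree, so the relations come from covering theory and not from discs. And there is no counterpart for the higher homotopy groups. The other singular theories known to us are abelian or transcendental. Suslin and Voevodsky \cite{SV} recover \'etale cohomology prime to the characteristic from multivalued maps on affine simplices. Ayoub \cite{Ay} recovers Betti homology over $\CC$ from \'etale neighborhoods of closed polydiscs.

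In this paper we supply the homotopies and the higher groups, in every characteristic and at every prime. Write $\Pi(X)$ for the profinite \'etale homotopy type of $X$, and $\Mat\Pi(X)$ for its underlying space. The homotopy groups of this space are the profinite \'etale homotopy groups $\pi_n^\et(X,x)$, and $\pi_1^\et=\pi_1^\alg$. Our first result is the following, see Theorem \ref{thm:sing}:

\begin{theoremA}
Let $k$ be an algebraically closed field. There are quasi-compact separated $k$-schemes $\Delta^0=\Spec(k),\Delta^1,\Delta^2,\ldots$, with face maps, such that for every proper $k$-scheme $X$ the semi-simplicial set
\[\Sing(X)=\Hom_k(\Delta^\bullet,X)\]
satisfies the Kan condition and has the homotopy type of $\Mat\Pi(X)$. In characteristic zero $\Delta^\bullet$ can be chosen affine and cosimplicial, and the conclusion holds for all separated $k$-schemes of finite type.
\end{theoremA}

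So $\pi_n^\et(X,x)$ consists of the morphisms $\Delta^n\to X$ that are constant on the boundary, modulo homotopies $\Delta^{n+1}\to X$. In positive characteristic one can neither drop properness nor make the simplices affine (Proposition \ref{prop:nogo}).

If the test schemes are allowed to vary, properness is no longer needed and much more is true. Call a profinite space \emph{bounded} if it has finitely many components and finite cohomological dimension. Call a quasi-compact separated scheme $Y$ \emph{bounded} if $\Pi(Y)$ is. An \emph{\'etale equivalence} is a morphism that induces an equivalence on $\Pi$. Our second result is Theorem \ref{thm:loc}:

\begin{theoremB}
Let $X$ be a quasi-compact quasi-separated scheme. The functor $\Pi$ identifies the localization of the category of bounded $X$-schemes at the \'etale equivalences with the $\infty$-category of bounded profinite spaces over $\Pi(X)$. If $X$ is a $\QQ$-scheme, the affine $X$-schemes suffice.
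\end{theoremB}

Over a separably closed field, for instance, every bounded profinite space comes from a scheme, and so do all maps and higher homotopies between such spaces. For arbitrary $X$ we also find that $\pi_n^\et(X,x)$ is the set of morphisms from \emph{sphere schemes} to $X$, modulo a geometric homotopy relation (Theorem \ref{thm:spheres}). For varieties in characteristic zero the spheres can be taken affine of dimension at most $n$, and the homotopies affine of dimension at most $n+1$. This is the only case in which we control the dimension. The schemes we construct are in general not noetherian.

The main step is Theorem \ref{thm:real}: if $Z$ is bounded, every factorization of $\Pi(Z)\to\Pi(X)$ over a bounded profinite space comes from a factorization of $Z\to X$. A hypercovering describes such a factorization by infinitely many cells, which cannot be assembled into a quasi-compact scheme. In Section \ref{sec:cubes} we replace it by a diagram of finite shape. This is a profinite relative of Wall's theorem on finite-dimensional complexes \cite{Wall}, and uses a Cohen--Macaulay condition in the sense of Quillen \cite{Qui}. In Section \ref{sec:toric} we turn such diagrams into schemes by a variant of Stanley's face rings \cite{St}. The part of the topological simplex is played there by the limit of $\PP^n$ under the power maps. Throughout we rely on the descent theorem of Haine, Holzschuh and Wolf \cite{HHW}. The main theorems are proved in Section \ref{sec:proof}.

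\section{Profinite spaces}\label{sec:prof}

\begin{para}
A space is \emph{$\pi$-finite} if it has finitely many components and finitely many non-zero homotopy groups, all of them finite. The pro-objects in $\pi$-finite spaces form the $\infty$-category $\Prof$ of \emph{profinite spaces}. Limits and colimits in $\Prof$ are meant in the homotopical sense. We put $\Mat(K)=\Map(*,K)$.

A map of spaces is \emph{$n$-connected} if its homotopy fibers are $(n-1)$-connected. Thus $0$-connected means surjective on $\pi_0$, and every map is $(-1)$-connected. A map $f$ in $\Prof$ is called $n$-connected if $\Mat(f)$ is. We use the following standard facts, see \cite{SAG}, Appendix E, and \cite{Quick}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The functor $\Mat$ detects equivalences and is right adjoint to the profinite completion $A\mapsto\widehat A$. Homotopy groups in $\Prof$ are profinite and commute with cofiltered limits. A map is an equivalence if and only if it is bijective on $\pi_0$, on $\pi_1$, and on cohomology with finite local coefficients.
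\item\label{P2} A map is $n$-connected if and only if it is a cofiltered limit of $n$-connected maps of $\pi$-finite spaces, and if and only if it is left orthogonal to the $(n-1)$-truncated maps of $\pi$-finite spaces. Hence $n$-connected maps are stable under composition, base change, cobase change, colimits and cofiltered limits, and completion preserves them.
\item\label{P3} If $f$ is $(n-1)$-connected and $g\circ f$ is $n$-connected, then $g$ is $n$-connected. In particular, a retraction of an $(n-1)$-connected map is $n$-connected.
\item\label{P4} Finite colimits commute with cofiltered limits and with base change.
\item\label{P5} Profinite sets form a full subcategory of $\Prof$, and every $K\in\Prof$ receives a $0$-connected map from a profinite set.
\end{enumerate}
The first half of \ref{P4} reduces the second half to base change along a map of $\pi$-finite spaces, and this functor has a right adjoint. For \ref{P5} take the Stone--\v Cech compactification of the discrete set $\pi_0(K)$, which is a coproduct of points in $\Prof$.
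\end{para}

\begin{definition}
A profinite space $K$ is \emph{bounded by $d$} if $\pi_0(K)$ is finite and $H^i(K,M)=0$ for all $i>d$ and all local systems $M$ of finite abelian groups. It is \emph{bounded} if this holds for some $d$.
\end{definition}

By the Mayer--Vietoris sequence, pushouts of bounded spaces are bounded.

\begin{lemma}\label{lem:lift}
Let $A\to K$ be a map between profinite spaces that are bounded by $d\geq2$, and let $E\to B$ be $n$-connected with $n>d$. Then every commutative square from $A\to K$ to $E\to B$ admits a diagonal $K\to E$.
\end{lemma}

\begin{proof}
We first show that every $d$-connected map $E\to K$ has a section. We may assume that $K$ is connected. Suppose we have a factorization $E\to C\to K$ together with a section of $C\to K$, where $E\to C$ is $m$-connected for some $m\geq d$. Let $F$ be the fiber of $E\to C$. If $\pi_m(F)\neq0$, choose a non-zero finite quotient $M$ of this profinite $\pi_1(E)$-module.

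Write $E\to C$ as a limit of $m$-connected maps $E_i\to C_i$ of connected $\pi$-finite spaces, with fibers $F_i$. For large $i$ the quotient map factors equivariantly over $\pi_m(F_i)$. Replace $C_i$ and $E_i$ by the coverings that belong to the image of $\pi_1(E)$. Take the first stage of the relative Postnikov tower of $E_i\to C_i$, push its coefficients out to $M$, and pull back to $C$. This gives a factorization $E\to C'\to C$ in which $C'\to C$ has fiber $K(M,m)$. The section lifts to $C'$, because the obstruction lies in $H^{m+1}(K,M)=0$. The map $E\to C'$ is again $m$-connected, and $\pi_m$ of its fiber is the kernel of $\pi_m(F)\to M$.

We repeat this transfinitely, taking limits at limit ordinals, until $\pi_m$ of the fiber vanishes. Then we continue with $m+1$. Starting from $C=K$ and $m=d$, we reach in the limit an equivalence $E\to C$, by \ref{P1}. This yields the section.

Now consider a square as in the statement. By the above, $K\to B$ lifts to $E$. The diagonal $E\to E\times_BE$ is $d$-connected, so any two lifts of $A\to B$ are homotopic over $B$. Hence the lift on $K$ can be adjusted to extend the given lift on $A$.
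\end{proof}

\begin{para}
From now on \emph{all schemes are quasi-compact and quasi-separated}, and a \emph{cover} of schemes is a faithfully flat morphism. The profinite space $\Pi(X)$ has the same components and finite coverings as $X$, and the same cohomology with finite locally constant coefficients. We use three results, see \cite{HHW} and \cite{BGH}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The functor $\Pi$ commutes with cofiltered limits that have affine transition maps.
\item\label{E2} It satisfies descent for the arc topology. In particular it satisfies descent for covers, and it sends Milnor squares and abstract blow-up squares to pushouts. Here a Milnor square is locally given by a ring map $A\to B$ that carries an ideal of $A$ isomorphically onto an ideal of $B$.
\item\label{E3} Over an algebraically closed field $k$ we have $\Pi(X\times_kY)\simeq\Pi(X)\times\Pi(Y)$, provided that one factor is proper or that $k$ has characteristic zero.
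\end{enumerate}
By \ref{E2} and \ref{E3}, a torsor under a vector bundle on a $\QQ$-scheme is an \'etale equivalence.
\end{para}

\section{Simplices and spheres}\label{sec:simplices}

A scheme $Y$ is \emph{contractible} if $\Pi(Y)$ is a point, and \emph{bounded} if $Y$ is separated and $\Pi(Y)$ is bounded. Separated schemes of finite type over a separably closed field are bounded.

Let $(Y_j)$ be a diagram of bounded schemes indexed by a finite poset. For a downward closed subset $A$ we write $Y_A$ for the colimit of the $Y_j$ with $j\in A$, if it exists. The diagram is \emph{cofibrant} if for each $j$ the colimit $Y_{<j}$ exists and $Y_{<j}\to Y_j$ is a closed immersion.

\begin{lemma}\label{lem:glue}
For a cofibrant diagram and downward closed subsets $B\subset A$, the scheme $Y_A$ exists and is bounded, the morphism $Y_B\to Y_A$ is a closed immersion, and $\Pi(Y_A)\simeq\colim_{j\in A}\Pi(Y_j)$. If all $Y_j$ are affine, so is $Y_A$.
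\end{lemma}

\begin{proof}
We use induction on $|A|$, and may assume $B\neq A$. Choose a maximal element $j$ of $A\smallsetminus B$. Then $Y_A$ is the pushout of the closed immersions $Y_{A\smallsetminus\{j\}}\leftarrow Y_{<j}\to Y_j$. It exists by \cite{Fer}, Th\'eor\`eme 7.1, and forms a Milnor square. It is the union of two separated closed subschemes, hence separated. Now apply \ref{E2}.
\end{proof}

\begin{definition}
A \emph{system of simplices} over an algebraically closed field $k$ is a semi-cosimplicial object $\Delta^\bullet$ of separated contractible $k$-schemes, with $\Delta^0=\Spec(k)$, such that for each $n$ the diagram $J\mapsto\Delta^{|J|-1}$ on the non-empty subsets $J\subset\{0,\ldots,n\}$ is cofibrant.
\end{definition}

By Lemma \ref{lem:glue}, the boundary $\partial\Delta^n$ and the horns are closed subschemes of $\Delta^n$. The horns are contractible, and $\Pi(\partial\Delta^n)\simeq\widehat S^{n-1}$. For a $k$-scheme $X$ put $\Sing(X)=\Hom_k(\Delta^\bullet,X)$. The functor $\Pi$ maps this to the semi-simplicial space $\Map(\Pi(\Delta^\bullet),\Pi(X))$, which is constant. On geometric realizations we obtain a natural map
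\begin{equation}\label{eq:comp}
\|\Sing(X)\|\lra\Mat\Pi(X).
\end{equation}
In degree one it sends a path to its monodromy.

\begin{theorem}\label{thm:sing}
There is a system of simplices over $k$ such that, for every proper $k$-scheme $X$, the semi-simplicial set $\Sing(X)$ satisfies the Kan condition and \eqref{eq:comp} is a homotopy equivalence. In characteristic zero there is such a system that is affine, extends to a cosimplicial scheme, and works for all separated $k$-schemes of finite type.
\end{theorem}

For the homotopy groups of semi-simplicial Kan complexes see \cite{RoSa}. The restrictions in positive characteristic are necessary:

\begin{proposition}\label{prop:nogo}
Let $\Delta^\bullet$ be a system of simplices over a field $k$ of characteristic $p>0$. Then $\Delta^2$ is not affine, and the conclusion of Theorem \ref{thm:sing} fails for $\AA^1$ or for $\AA^2$.
\end{proposition}

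\begin{proof}
If $\Delta^2$ were affine, the Artin--Schreier sequence would show that
\[0=H^1(\Delta^2,\ZZ/p)\lra H^1(\partial\Delta^2,\ZZ/p)=\ZZ/p\]
is surjective. Next, $\Sing$ preserves products. If the conclusion held for $\AA^1$ and $\AA^2$, the projections would therefore identify $\pi_1^\alg(\AA^2)$ with $\pi_1^\alg(\AA^1)\times\pi_1^\alg(\AA^1)$. But the covering $z^p-z=xy$ is connected, and it splits over both axes.
\end{proof}

The first statement fits with Achinger's theorem that connected affine schemes in characteristic $p$ are $K(\pi,1)$ spaces \cite{Ach}.

\begin{para}
Fix a separably closed field $\Omega$, a point $x:\Spec(\Omega)\to X$ and an integer $n\geq1$. An \emph{$n$-sphere scheme} is a separated scheme $S$ with a closed immersion $\Spec(\Omega)\to S$ and a pointed homotopy class of equivalences $\widehat S^n\simeq\Pi(S)$, its \emph{orientation}. A \emph{sphere in $X$} is a pointed morphism $S\to X$. It defines an element of $\pi_n^\et(X,x)$. Two spheres in $X$ are \emph{homotopic} if both admit closed immersions over $X$ into a third one, respecting base points and orientations.

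An affine scheme over a field $k$ is called \emph{$n$-small} if its ring has countable dimension over $k$ and contains no $n+1$ algebraically independent elements. This ring is then a union of finitely generated subalgebras of dimension at most $n$, so its Krull dimension is at most $n$.
\end{para}

\begin{theorem}\label{thm:spheres}
For every scheme $X$, each element of $\pi_n^\et(X,x)$ is defined by a sphere in $X$. Two spheres define the same element if and only if they are homotopic.

Suppose that $X$ is of finite type over an algebraically closed field $k=\Omega$ of characteristic zero, and $x\in X(k)$. Then each element is defined by an $n$-small sphere, and homotopic $n$-small spheres lie in a common $(n+1)$-small one.
\end{theorem}

Finally, let $\catC_X$ be the category of bounded schemes with a morphism to $X$. Let $\Prof^b_X$ be the $\infty$-category of bounded profinite spaces with a map to $\Pi(X)$. As usual, universes are fixed to handle the size of these categories.

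\begin{theorem}\label{thm:loc}
The functor $\Pi:\catC_X\to\Prof^b_X$ exhibits its target as the $\infty$-categorical localization of $\catC_X$ at the \'etale equivalences. The classifying space of the category of separated contractible schemes over $X$ is $\Mat\Pi(X)$. If $X$ is a $\QQ$-scheme, both statements remain true when only affine schemes are used.
\end{theorem}

\begin{remark}
Some finiteness condition is needed. Suppose that $\Pi(Y)\simeq B(\ZZ/3)$. By noetherian approximation and \ref{E1}, this space is a retract of $\Pi(Y_0)$ for some $Y_0$ of finite type over $\ZZ$. This is impossible, because $H^i(Y_0,\ZZ/3)=0$ for large $i$.
\end{remark}

\section{Cohen--Macaulay cubes}\label{sec:cubes}

In this section we work either with schemes or with profinite spaces. In the second case $\Pi$ denotes the identity functor, and a \emph{cover} is a $0$-connected map.

\begin{para}
Let $N$ be a set with $n+1$ elements. An \emph{$n$-cube} $E$ is a diagram of objects $E_I$, indexed by the non-empty subsets $I\subset N$, with maps $E_{I'}\to E_I$ for $I\subset I'$. Put
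\[L(E)=\colim_I\Pi(E_I).\]
For non-empty $J\subset N$ and a map $T\to E_J$, the \emph{link} $E^{J,T}$ is the $(n-|J|)$-cube $I\mapsto E_{I\cup J}\times_{E_J}T$ on $N\smallsetminus J$. For $i\in N$ we abbreviate $E^{i}=E^{\{i\},E_i}$, where $E_i=E_{\{i\}}$. Splitting the index set according to whether $i\in I$ gives the usual formula
\begin{equation}\label{eq:split}
L(E)\simeq L(E|_{N\smallsetminus\{i\}})\amalg_{L(E^i)}\Pi(E_i).
\end{equation}
\end{para}

\begin{definition}
An $n$-cube $E$ is \emph{Cohen--Macaulay} if all the maps $L(E^{J,T})\to\Pi(T)$ are $(n-|J|)$-connected.
\end{definition}

Constant cubes are Cohen--Macaulay. So are links of Cohen--Macaulay cubes, and their base changes along a map to an object over which the cube lies. For profinite spaces it is enough to test $T=E_J$, by \ref{P4}. Hence $\Pi$ carries Cohen--Macaulay cubes of schemes to Cohen--Macaulay cubes of profinite spaces.

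Let $U\to E_J$ be a cover. The \emph{modification} $E'\to E$ at $J$ is defined by $E'_I=E_I\times_{E_J}U$ for $I\supset J$, and $E'_I=E_I$ otherwise. To lift a map of cubes $Q\to E$ to $E'$ is the same as to lift $Q_J\to E_J$ to $U$.

\begin{lemma}\label{lem:mod}
If the $n$-cube $E$ is Cohen--Macaulay, then $L(E')\to L(E)$ is $n$-connected, and $E'$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $|J|$. Choose $i\in J$. The modification does not change $E|_{N\smallsetminus\{i\}}$.

Suppose that $J=\{i\}$. For $T\to E_i$ put $A(T)=L(E^{\{i\},T})$ and $U_T=U\times_{E_i}T$, and consider
\[r_T:P(T)=A(T)\amalg_{A(U_T)}\Pi(U_T)\lra\Pi(T).\]
By \eqref{eq:split}, the map $L(E')\to L(E)$ is a cobase change of $r_{E_i}$. Assume first that $U_T\to T$ has a section. It induces a section $s$ of $r_T$. The composite of $A(T)\to\Pi(T)$ with $s$ is the canonical map $A(T)\to P(T)$. This is a cobase change of $A(U_T)\to\Pi(U_T)$, hence $(n-1)$-connected. As $A(T)\to\Pi(T)$ is $(n-1)$-connected as well, \ref{P3} shows that $s$ is $(n-1)$-connected, and then that $r_T$ is $n$-connected.

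For schemes, \ref{E2} expresses $r_{E_i}$ as the colimit of the $r_T$, where $T$ runs through the \v Cech nerve of $U\to E_i$. For profinite spaces, \ref{P4} shows that the fibers of $r_{E_i}$ are those of the $r_T$, where $T$ runs through the points of $E_i$. In both cases all these $T$ lift to $U$. So $r_{E_i}$ is $n$-connected.

Suppose now that $|J|\geq2$. Then $E'_i=E_i$, and $E'^i$ is a modification of $E^i$ at $J\smallsetminus\{i\}$. By induction $L(E'^i)\to L(E^i)$ is $(n-1)$-connected. By \eqref{eq:split}, the map $L(E')\to L(E)$ is a cobase change of the codiagonal
\[L(E^i)\amalg_{L(E'^i)}L(E^i)\lra L(E^i).\]
This is a retraction of an $(n-1)$-connected map, hence $n$-connected.

For the second assertion, consider a link of $E'$ at some $J'$. If $J'\supset J$, it is a link of $E$. Otherwise it is a modification at $J\smallsetminus J'$ of a link of $E$, and the first assertion applies.
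\end{proof}

A modification at $J$ leaves $E_I$ unchanged if $I\neq J$ and $|I|\leq|J|$. So if we modify once at every $J$, in order of increasing cardinality, the entries of the resulting cube are exactly the covers that were chosen.

\begin{proposition}\label{prop:top}
Let $Q\to P$ be a map of $n$-cubes of profinite sets, with $P$ Cohen--Macaulay. Let $L(Q)\to K\to L(P)$ be a factorization of the induced map, where $L(Q)$ and $K$ are bounded by $d$ and $2\leq d<n$. Then there is a factorization $Q\to R\to P$ over an $n$-cube of profinite sets, and an equivalence $L(R)\simeq K$ under $L(Q)$ and over $L(P)$.
\end{proposition}

\begin{proof}
Put $E^{(0)}=P\times_{L(P)}K$. This is a Cohen--Macaulay cube of profinite spaces. It receives a map from $Q$, and $L(E^{(0)})\simeq K$ by \ref{P4}. Modify it at every $J$, in order of increasing cardinality. At $J$ use a cover of the form $Q_J\amalg T$, where $T$ is a profinite set that covers the current entry, see \ref{P5}. We obtain
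\[Q\lra P^{(1)}\lra E^{(0)},\]
where $P^{(1)}$ is a cube of profinite sets. By Lemma \ref{lem:mod} it is Cohen--Macaulay, and $L(P^{(1)})\to K$ is $n$-connected. By Lemma \ref{lem:lift} this map has a section under $L(Q)$.

Use the section to form $E^{(1)}=P^{(1)}\times_{L(P^{(1)})}K$, and repeat. The result is a tower of cubes under $Q$,
\[\cdots\lra P^{(2)}\lra E^{(1)}\lra P^{(1)}\lra E^{(0)}\lra P,\]
in which each $L(E^{(j+1)})\to L(E^{(j)})$ is an equivalence. Let $R$ be its limit. Being the limit of the $P^{(j)}$, it consists of profinite sets. Being the limit of the $E^{(j)}$, it satisfies $L(R)\simeq L(E^{(0)})\simeq K$, by \ref{P4}.
\end{proof}

\section{Toric simplices}\label{sec:toric}

For a finite set $N$ with $n+1$ elements, let $\PP^N_\infty$ be the limit of the projective space $\PP^n_\ZZ$, with coordinates $(x_i)_{i\in N}$, under the finite maps $x_i\mapsto x_i^m$ for $m\geq1$. Its coordinate subspaces are arranged like the faces of a simplex.

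\begin{lemma}\label{lem:Pinfty}
For every scheme $T$ the projection $T\times\PP^N_\infty\to T$ is an \'etale equivalence.
\end{lemma}

\begin{proof}
The schemes $\PP^n_T$ and $T$ have the same finite \'etale coverings. Let $M$ be a finite locally constant abelian sheaf on $T$. By proper base change, the stalks of its higher direct images along $\PP^n_T\to T$ are cohomology groups of projective spaces over separably closed fields. In positive degrees these are killed by the $m$-th power map, as soon as $m$ annihilates $M$. So they vanish in the limit. Now use \ref{E1} and \ref{P1}.
\end{proof}

\begin{para}
Let $Y$ be a cube of schemes on $N$ whose transition maps are affine. For non-empty $I\subset N$ consider the monoid
\[M_I=\Big\{a\in\QQ^N\ \Big|\ \sum a_j=0,\ \text{and } a_j\geq0\text{ for } j\notin I\Big\},\]
and put $I(a)=I\cup\{j\mid a_j\neq0\}$. Then $I(a+b)=I(a)\cup I(b)$. So we can form the relative spectrum
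\[U_I=\Spec_{Y_I}\Big(\bigoplus_{a\in M_I}\O_{Y_{I(a)}}\cdot x^a\Big).\]
For $i\in I$ and $j\notin I$, inverting $x_j/x_i$ in $U_I$ gives $U_{I\cup\{j\}}$. Hence the $U_{\{i\}}$ glue to a scheme $|Y|$, in which $U_I$ is the intersection of the $U_{\{i\}}$ with $i\in I$. We call $|Y|$ the \emph{toric realization}. It is functorial in $Y$, and compatible morphisms $Y_I\to X$ induce a morphism $|Y|\to X$. The constant cube with value $T$ has realization $T\times\PP^N_\infty$.

There is a morphism $|Y|\to\PP^n_\ZZ$ for which the $U_{\{i\}}$ are the preimages of the standard charts. It follows that $|Y|$ is separated if the $Y_i$ are separated, and that this morphism is affine if the $Y_i$ are affine.

Let $\Sigma$ be a simplicial complex on $N$, viewed as a set of non-empty subsets. The summands with $I(a)\notin\Sigma$ form an ideal on each $U_I$, and these ideals define a closed subscheme $|Y|_\Sigma$. For a single vertex $i$ we obtain a closed immersion $Y_i\to|Y|$, which lies over a coordinate point of $\PP^n_\ZZ$. The scheme $U_I\cap|Y|_\Sigma$ is empty unless $I\in\Sigma$. So Zariski descent and the projections $U_I\to Y_I$ give a natural map
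\[c_\Sigma:\Pi(|Y|_\Sigma)\simeq\colim_{I\in\Sigma}\Pi(U_I\cap|Y|_\Sigma)\lra\colim_{I\in\Sigma}\Pi(Y_I).\]
\end{para}

\begin{proposition}\label{prop:toric}
The map $c_\Sigma$ is an equivalence. In particular $\Pi(|Y|)\simeq L(Y)$.
\end{proposition}

\begin{proof}
We use induction on the number of simplices, for all cubes at once. The empty complex is trivial. Let $J\in\Sigma$ be maximal, put $\Sigma'=\Sigma\smallsetminus\{J\}$, and let $\partial J$ be the complex of proper non-empty subsets of $J$. The constant cube $C$ on $J$ with value $Y_J$ maps to $Y|_J$. This gives a square
\[\begin{array}{ccc}
|C|_{\partial J}&\lra&|C|=Y_J\times\PP^J_\infty\\
\downarrow&&\downarrow\\
|Y|_{\Sigma'}&\lra&|Y|_\Sigma.
\end{array}\]
It is a Milnor square. Indeed, on the chart with index $i\in J$, both horizontal closed immersions are defined by the sum of the $\O_{Y_J}\cdot x^a$ with $\{i\}(a)=J$. On the other charts the top row is empty and the bottom row is an isomorphism.

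By \ref{E2}, the sources of the four maps $c$ form a pushout. So do their targets, since the colimit over $\Sigma$ arises from that over $\Sigma'$ by attaching the product of $\Pi(Y_J)$ with a simplex along its boundary. The maps $c$ in the left column are equivalences by induction, and the one for $|C|$ by Lemma \ref{lem:Pinfty}.
\end{proof}

\section{The realization theorem}\label{sec:real}

Theorem \ref{thm:sing} requires morphisms to infinitely many schemes at once. By a \emph{target} we therefore mean either a scheme, or a product $X=\prod_\lambda X_\lambda$ of separated schemes over a field $k$. In the second case $X$ is only a functor. A morphism to $X$ is a family of $k$-morphisms, and $\Pi(X)$ denotes the limit of the spaces $\Pi(X_\Lambda)$ over the finite subproducts $X_\Lambda$.

\begin{theorem}\label{thm:real}
Let $f:Z\to X$ be a morphism from a bounded scheme to a target, and let
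\[\Pi(Z)\lra K\lra\Pi(X)\]
be a factorization of $\Pi(f)$ over a bounded profinite space. Then $f$ factors as $Z\to Y\to X$, where $Y$ is bounded and $Z\to Y$ is a closed immersion, in such a way that $\Pi(Y)\simeq K$ under $\Pi(Z)$ and over $\Pi(X)$. If $Z$ is affine and $X$ lies over $\QQ$, then $Y$ can be chosen affine.
\end{theorem}

\begin{para}\label{para:split}
Call an affine scheme $U$ \emph{split} if its connected components are contractible. Every scheme has a split cover, for example a w-strictly local one (\cite{BS}, Corollary 2.2.14). If $U$ is split, then $\Pi(U)\to\pi_0(U)$ is an equivalence, because by \ref{E1} its fibers are the homotopy types of the components.

Let $R\to\pi_0(U)$ be a map of profinite sets. Regarding profinite sets as affine schemes, we form $U\times_{\pi_0(U)}R$. This affine scheme has $R$ as its set of components, and each component is isomorphic to a component of $U$ (\cite{BS}, Lemma 2.2.8). So it is split again.
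\end{para}

\begin{lemma}\label{lem:res}
Let $Z\to X$ be a morphism from a scheme to a target, and $n\geq0$. There is a map $Z_\bullet\to X_\bullet$ of Cohen--Macaulay $n$-cubes of split affine schemes, lying over $Z\to X$, such that $L(Z_\bullet)\to\Pi(Z)$ and $L(X_\bullet)\to\Pi(X)$ are $n$-connected.
\end{lemma}

\begin{proof}
It suffices to find cubes with all these properties except that their entries are arbitrary schemes. Indeed, we then go through the subsets $J$ in order of increasing cardinality. We modify $X_\bullet$ at $J$ by a split cover $U\to X_J$, and $Z_\bullet$ at $J$ by a split cover of $Z_J\times_{X_J}U$. Lemma \ref{lem:mod} shows that the required properties persist.

If $X$ is a scheme, we can start with the constant cubes. Suppose that $X=\prod X_\lambda$. Choose covers $U_\lambda\to X_\lambda$ and $Z_0\to Z$ by affine schemes. For finite $\Lambda$ put $U_\Lambda=\prod_{\lambda\in\Lambda}U_\lambda$. Then $V=\lim_\Lambda Z_0\times_{X_\Lambda}U_\Lambda$ is an affine scheme that covers $Z$. Let $Z_I$ be the $I$-fold fiber power of $V$ over $Z$, and $X_{\Lambda,I}$ that of $U_\Lambda$ over $X_\Lambda$. These cubes arise from constant ones by modifications at all singletons, so Lemma \ref{lem:mod} applies to them. The $X_{\Lambda,I}$ are affine, because $X_\Lambda$ is separated. Put $X_I=\lim_\Lambda X_{\Lambda,I}$. All connectivity conditions pass to this limit, by \ref{E1}, \ref{P2} and \ref{P4}.
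\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Choose $d\geq2$ bounding $\Pi(Z)$ and $K$, and let $n>d$. Take cubes $Z_\bullet\to X_\bullet$ on a set $N$ as in Lemma \ref{lem:res}. By \ref{para:split}, the cubes of profinite sets $\pi_0(Z_\bullet)$ and $\pi_0(X_\bullet)$ are their homotopy types. In particular they are Cohen--Macaulay.

By Lemma \ref{lem:lift}, the map $L(Z_\bullet)\to\Pi(Z)$ has a section. Apply Proposition \ref{prop:top} to this section and the empty cube. We get a cube of profinite sets $Q\to\pi_0(Z_\bullet)$ such that $L(Q)\to\Pi(Z)$ is an equivalence.

Again by Lemma \ref{lem:lift}, the map $K\to\Pi(X)$ lifts to $L(X_\bullet)$ under $L(Q)$. A second application of Proposition \ref{prop:top} gives cubes of profinite sets $Q\to R\to\pi_0(X_\bullet)$ with $L(R)\simeq K$, under $L(Q)$ and over $\Pi(X)$. Put
\[Z'_I=Z_I\times_{\pi_0(Z_I)}Q_I\qquad\text{and}\qquad Y_I=X_I\times_{\pi_0(X_I)}R_I.\]
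We obtain a map of cubes of affine schemes $Z'_\bullet\to Y_\bullet$ over $Z\to X$, whose homotopy type is $Q\to R$.

Now adjoin a new element $*$ to $N$, and define an $(n+1)$-cube $W$ over $X$ by
\[W_{\{*\}}=Z,\qquad W_I=Y_I,\qquad W_{I\cup\{*\}}=Z'_I\qquad(\varnothing\neq I\subset N).\]
Its transition maps are affine, because $Z$ is separated and the other entries are affine. The scheme $Y=|W|$ is separated, maps to $X$, and contains $Z$ as the closed subscheme at the vertex $*$. Proposition \ref{prop:toric} and \eqref{eq:split} give
\[\Pi(Y)\simeq L(R)\amalg_{L(Q)}\Pi(Z)\simeq L(R)\simeq K,\]
under $\Pi(Z)$ and over $\Pi(X)$.

Finally, suppose that $Z$ is affine and $X$ lies over $\QQ$. Then $Y\to\PP^{n+1}_\ZZ$ is affine. By Jouanolou's device \cite{Jou}, there is an affine scheme $A\to\PP^{n+1}_\ZZ$ that is a torsor under a vector bundle. It has a section over the coordinate point $*$. So $Y\times_{\PP^{n+1}}A$ is affine, contains $Z$ as a closed subscheme, and maps to $Y$ by an \'etale equivalence.
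\end{proof}

\section{A Lefschetz type theorem}\label{sec:lef}

In this section $k$ is algebraically closed of characteristic zero. Our aim is to bound the dimension in Theorem \ref{thm:real}. The first lemma is a homotopical form of the basic lemma of Beilinson and Nori, and its proof follows the same pattern, compare \cite{Nori}.

\begin{lemma}\label{lem:basic}
Let $B$ be an affine $k$-scheme of finite type, and $W\subset B$ a closed subscheme of dimension at most $n$. There is a closed subscheme $B'\subset B$ of dimension at most $n$ that contains $W$, such that $\Pi(B')\to\Pi(B)$ is $n$-connected.
\end{lemma}

\begin{proof}
Let $V$ be smooth and quasi-projective of pure dimension $d$, and let $E=E_1\cup\dots\cup E_r$ be a strict normal crossings divisor on it. We claim that $\Pi(H\cup E)\to\Pi(V)$ is $(d-1)$-connected for a general hyperplane section $H$.

For $r=0$ and $k=\CC$ this follows from the Lefschetz theorem of \cite{GM}, Part II, Theorem 1.2, and comparison with the classical topology. The case of arbitrary $k$ follows, because $\Pi$ is invariant under extensions of algebraically closed fields, by \ref{E3}. For $r\geq1$ put $H'=H\cup E_1\cup\dots\cup E_{r-1}$. By induction, $H'\to V$ is $(d-1)$-connected and $H'\cap E_r\to E_r$ is $(d-2)$-connected. By \ref{E2}, the map $H'\to H\cup E$ is then $(d-2)$-connected, and \ref{P3} gives the claim.

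Now let $d=\dim(B)>n$. By descending induction it suffices to find $B'\supset W$ of dimension less than $d$ with $(d-1)$-connected inclusion. Only the underlying closed sets matter. Enlarge $W$, keeping $\dim(W)<d$, so that $B_{\rm red}\smallsetminus W$ is smooth of pure dimension $d$. Resolution of singularities gives a projective morphism $V\to B_{\rm red}$ that is an isomorphism outside $W$, where $V$ and the preimage $E$ of $W$ are as above. Let $B'$ be the union of $W$ and the image of $H$. By \ref{E2}, the map $\Pi(B')\to\Pi(B)$ is a cobase change of $\Pi(H\cup E)\to\Pi(V)$.
\end{proof}

\begin{proposition}\label{prop:small}
In Theorem \ref{thm:real}, suppose that $X$ is of finite type over $k$, that $Z$ is $n$-small, and that $K$ arises from $\Pi(Z)$ by attaching finitely many cells of dimension at most $n$. Then $Y$ can be chosen $n$-small.
\end{proposition}

\begin{proof}
We construct a tower $X=B_0\leftarrow B_1\leftarrow\cdots$ of schemes under $Z$, together with compatible maps $K\to\Pi(B_j)$ under $\Pi(Z)$. For $j\geq1$ the scheme $B_j$ will be affine, of finite type, and of dimension at most $n$. At each step we carry out one of the following tasks:
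\begin{enumerate}[label=(\alph*)]
\item lift a given element of $\O(Z)$ to $\O(B_{j+1})$;
\item given a map $E\to F$ of $\pi$-finite spaces and a commutative square from $K\to\Pi(B_j)$ to $E\to F$, find a diagonal after replacing $B_j$ by $B_{j+1}$.
\end{enumerate}
Theorem \ref{thm:real} gives a closed immersion of $Z$ into an affine $B_j$-scheme $Y'$ with $\Pi(Y')\simeq K$. Both tasks are solvable on $Y'$. Write $Y'$ as a limit of affine $B_j$-schemes of finite type. By \ref{E1}, the given task is solvable on one of them, say $B$. The schematic image of $Z$ in $B$ has dimension at most $n$. Lemma \ref{lem:basic} yields a closed subscheme $B_{j+1}\subset B$ that contains it. The inclusion is $n$-connected, so $K\to\Pi(B)$ lifts to $\Pi(B_{j+1})$ under $\Pi(Z)$, cell by cell. The solution of the task restricts to $B_{j+1}$, and to all later stages.

For (a) we only need a countable basis of $\O(Z)$. For each $j$ there are only countably many tasks (b) up to homotopy. Indeed, there are countably many maps of $\pi$-finite spaces up to equivalence. Moreover, the spaces $\Map(\Pi(B),F)$ are $\pi$-finite for $B$ of finite type over $k$, and $Z$ is a sequential limit of such schemes. So we can order the steps in such a way that every task is eventually carried out.

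The limit $Y=\lim B_j$ is $n$-small, and $Z\to Y$ is a closed immersion by (a). By (b), the map $K\to\Pi(Y)$ has the left lifting property for all maps of $\pi$-finite spaces. Applying this to $F\to *$ and to the diagonals $F\to F^{S^i}$ shows that $\Map(\Pi(Y),F)\to\Map(K,F)$ is an equivalence for every $\pi$-finite $F$. Hence $K\simeq\Pi(Y)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
An element of $\pi_n^\et(X,x)$ is represented by a factorization $\Pi(\Spec\Omega)\to\widehat S^n\to\Pi(X)$. Theorem \ref{thm:real} realizes it by a sphere in $X$. Homotopic spheres clearly define the same element.

Conversely, let $S\to X$ and $S'\to X$ define the same element. Glue $S$ and $S'$ at their base points to a scheme $Z$. By Lemma \ref{lem:glue} we have $\Pi(Z)\simeq\widehat S^n\vee\widehat S^n$. By assumption, $\Pi(Z)\to\Pi(X)$ factors over the fold map to $\widehat S^n$. Theorem \ref{thm:real} gives a sphere in $X$ that contains $S$ and $S'$.

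In the first construction we attached one $n$-cell, and in the second one $(n+1)$-cell. So the last assertion follows from Proposition \ref{prop:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $\mathcal V$ be the class of proper $k$-schemes or, in characteristic zero, of separated $k$-schemes of finite type. We construct the simplices inductively, so that the following holds for all $X\in\mathcal V$:
\begin{enumerate}
\item[$(*)$] For every $f:\partial\Delta^n\to X$ and every factorization $h$ of $\Pi(f)$ over a point, there is an extension $\Delta^n\to X$ of $f$ that induces $h$ up to homotopy.
\end{enumerate}
By \ref{P1}, such an $h$ is the same as an extension of $S^{n-1}\to\Mat\Pi(X)$ to the disc. For $n=0$, the condition says that each component of $X$ has a rational point.

Suppose that $\Delta^0,\ldots,\Delta^{n-1}$ are constructed. Then $\partial\Delta^n$ is defined, and it is bounded by Lemma \ref{lem:glue}. Let $(X_\lambda,f_\lambda,h_\lambda)$ run through a set of representatives for all triples as in $(*)$. By \ref{E3}, the target $\prod X_\lambda$ has homotopy type $\prod\Pi(X_\lambda)$. So the $h_\lambda$ combine to a single factorization over a point. Theorem \ref{thm:real} realizes it as
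\[\partial\Delta^n\lra D^n\lra\prod_\lambda X_\lambda,\]
where $D^n$ is separated and contractible and the first map is a closed immersion. In positive characteristic we put $\Delta^n=D^n$.

In characteristic zero we choose $D^n$ affine, and also provide codegeneracies. Put $D^0=\Spec(k)$ and $\Delta^n=M^n\times D^n$, where $M^n$ is the product of the $D^m$ over all monotone surjections $[n]\to[m]$ with $m<n$. By induction, $M^n$ is the $n$-th matching object of the truncated cosimplicial scheme constructed so far, and $\partial\Delta^n$ is its latching object. The canonical map $\partial\Delta^n\to M^n$ factors over the closed immersion $\partial\Delta^n\to M^n\times D^n$, which extends the cosimplicial structure to degree $n$. The scheme $\Delta^n$ is contractible by \ref{E3}, and it satisfies $(*)$ because $D^n$ does.

Next we check the Kan condition. Consider a morphism from a horn of $\Delta^n$ to $X$. As the horn is contractible, it provides a factorization $h$ for the boundary of the missing face. By $(*)$ we can fill in this face so that it induces $h$. The resulting map $S^{n-1}\to\Mat\Pi(X)$ is given by the same null-homotopy on both hemispheres, so it extends to the disc. By $(*)$ again, the morphism extends to $\Delta^n$.

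It remains to show that \eqref{eq:comp} is an equivalence. Put $A=\Sing(X)$, and model $\Mat\Pi(X)$ by a CW complex $M$ that contains $\|A\|$ as a subcomplex. Then $A$ is a semi-simplicial subset of the topological singular complex $A'$ of $M$, and $\|A'\|\to M$ is a homotopy equivalence. Using $(*)$ simplex by simplex, we construct a retraction $A'\to A$, together with a homotopy from $\|A'\|\to\|A\|\to M$ to this equivalence. Hence $\|A\|\to M$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
For $m\geq0$, let $\mathcal W_m$ be the category of chains $Y_0\to\dots\to Y_m$ in $\catC_X$, with levelwise \'etale equivalences as morphisms. Let $\mathcal D_m$ be the space of such chains in $\Prof^b_X$. By \cite{MG}, Theorem 3.8, the Rezk nerve of a category with weak equivalences computes its localization. So it suffices to show that $\Pi$ induces an equivalence from the classifying space of $\mathcal W_m$ to $\mathcal D_m$, for every $m$. For ordinary categories this criterion is the Key Lemma of Hinich \cite{Hin}.

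Fix a chain $K_\bullet\in\mathcal D_m$. Let $\mathcal F$ be the $\infty$-category of objects $Y_\bullet\in\mathcal W_m$ equipped with an equivalence $\Pi(Y_\bullet)\simeq K_\bullet$. We have to show that its classifying space is contractible. By barycentric subdivision, every map from a sphere to this space comes from a functor $T\to\mathcal F$, where $T$ is a finite poset. Let $T^+$ be $T$ with a largest element adjoined. It is enough to show that every such functor, including the one with $T=\varnothing$, extends to $T^+$ up to a natural transformation.

The functor is a diagram $Y:T\times[m]\to\catC_X$, together with an equivalence between $\Pi(Y)$ and the diagram $(t,i)\mapsto K_i$. We first construct a cofibrant diagram $Y'$ and a levelwise \'etale equivalence $Y'\to Y$, one element $j$ of the poset at a time. If $Y'$ is defined below $j$, then $Y'_{<j}$ is bounded by Lemma \ref{lem:glue}. Theorem \ref{thm:real}, with target $Y_j$ and $K=\Pi(Y_j)$, factors $Y'_{<j}\to Y_j$ into a closed immersion and an \'etale equivalence $Y'_j\to Y_j$.

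Now we extend $Y'$ to $T^+\times[m]$, together with the equivalence to $(t,i)\mapsto K_i$. We treat the new elements $j=(+,i)$ for $i=0,\ldots,m$ in turn. By Lemma \ref{lem:glue}, the space $\Pi(Y'_{<j})$ is the colimit of the diagram below $j$. So the value of the prescribed diagram at $j$, with all its maps and coherences, amounts to a factorization
\[\Pi(Y'_{<j})\lra K_i\lra\Pi(X).\]
Theorem \ref{thm:real} realizes it by a closed immersion $Y'_{<j}\to Y'_j$ over $X$. This gives the extension and proves the first assertion.

For the second assertion take $m=0$, and restrict to those components of $\mathcal D_0$ on which $K_0$ is a point. Together they form the space $\Map(*,\Pi(X))=\Mat\Pi(X)$. Finally, if $X$ is a $\QQ$-scheme and we start from affine schemes, then every step above can be carried out with affine schemes.
\end{proof}

\end{document}
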